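\documentclass[paper=letter,fontsize=10pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\chl}{\chi_{\mathrm{lens}}}

\title{\normalfont Lyapunov exponents of lensed billiards near the hard wall and deep well limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}Abstract\end{center}
{\small In a lensed billiard, a step potential of height $C$ on part of the table makes trajectories refract as well as reflect. Chumley, Covey, Cox and Feres found numerically that the Lyapunov exponent jumps when $C$ reaches the total energy, has a local maximum shortly before, and often grows like $\sqrt{|C|}$ as $C\to-\infty$. For a class of tables with convex or flat interface, we prove a three-term expansion of the mean exponent, with explicit coefficients, that accounts for all three features. It also reveals a $\log|C|$ correction whose coefficient depends only on the length of the interface and the area of the table. We further locate the maximum for a small circular lens. For the Bunimovich table with a half-disc lens, whose deep well behavior had been left open, we show that the exponent grows like $\log|C|$ and find the constant term.}
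\end{abstract}

\section{Introduction}
Positivity of the Lyapunov exponent is known for many planar billiards. Its value is much harder to obtain, and formulas in terms of the geometry of the table are mostly confined to limiting regimes, such as that of a very small scatterer. A family of billiards with a natural parameter invites the search for new regimes of this kind.

The \emph{lensed billiards} of Chumley, Covey, Cox and Feres \cite{CCCF} form such a family. A particle of energy $E$ moves on a table where the potential equals $C$ on a subset, the lens, and $0$ elsewhere. At the boundary of the lens it is refracted according to Snell's law when this is possible, and reflected otherwise. The main results of \cite{CCCF} are numerical observations, supported by heuristic arguments, about the exponent as a function of $C$:
\begin{itemize}
\item As $C\uparrow E$, it tends to the exponent of the hard wall billiard multiplied by the fraction of the table that lies outside the lens.
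\item It has a local maximum at a value of $C$ slightly below $E$.
\item As $C\to-\infty$, it grows like $\sqrt{|C|}$ in several examples, while for a circular lens it approaches the exponent of the Sinai billiard. The behavior for a half-disc lens was not determined.
\end{itemize}

The two limits are really one. In both, the table consists of a fast region and a slow region, and the ratio $r$ of the speeds tends to $0$. Let the fast speed be $1$. Our main result, Theorem \ref{expansion}, states that the mean exponent is
\begin{equation}\label{main}
\chi(r)=\frac{A_1}{A}\,\chi_1+\frac{\ell}{\pi A}\;r\left(\log\frac1r+K\right)+o(r).
\end{equation}
Here $A$ is the area of the table, $A_1$ the area of the fast region, $\chi_1$ the mean exponent of the ordinary billiard in that region, $\ell$ the length of the interface, and $K$ an explicit integral. The first term is the jump. The second is positive, so the limit is approached from above, and this produces the local maximum. Dividing by $r$ gives the deep well asymptotics up to an error that tends to zero. The hypotheses allow non-circular lenses, corners, cusps, infinite horizon and focusing walls. Ergodicity is not assumed.

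Earlier work on step potentials has concentrated on circular lenses, where conservation of angular momentum reduces a passage through the lens to a single deflection function. Baldwin \cite{Bal} studied this model numerically, Knauf \cite{Kn} studied its exponents analytically, and Markarian \cite{Mar} its ergodicity. For more general symmetric potentials see \cite{DL,BT}. Asymptotic formulas for the exponent are known for a small hard scatterer \cite{Ch,Dah,BZ}, and the role of phase space volume in estimates of billiard exponents is discussed in \cite{DHF}. A first order response theory for Sinai billiards with a small hole appears in \cite{Can}, but there the orbits that enter the hole are removed, whereas ours come back. The first term of \eqref{main}, and the order of the second for a circular lens, were predicted in \cite{CCCF}. We know of no earlier proof of either prediction.

We use three classical tools: Sinai's continued fractions \cite{Sin}, Bunimovich's treatment of focusing arcs by half chords \cite{Bun}, and Wojtkowski's nonnegative matrices \cite{W1,W2}. The idea of viewing the system as two billiards that exchange orbits is from \cite{CCCF}. The difficulty is that a typical sojourn in the fast region lasts a time of order $1/r$, and the logarithm of its expansion has to be known to within $o(1)$ on average. We show that the unknown part is the logarithm of a single matrix entry, that the same entry governs the hard wall billiard, and that it cancels exactly in the difference of the two exponents.

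Section \ref{prelim} describes the tables and the differential of the dynamics. Section \ref{results} states the results and says which cases remain open. The longer proofs are given in the appendices.

\section{Preliminary notions and facts}\label{prelim}

\subsection{The class of tables}\label{tables}
The table is a compact planar domain or a flat torus, divided into open sets $\cA_0$ and $\cA_1$ with areas $A_0$ and $A_1$. Put $A=A_0+A_1$. The potential equals $C_i$ on $\cA_i$, where $C_1\le C_0<E$. We rescale time so that the speed is $1$ in the \emph{fast region} $\cA_1$ and
$$r=\sqrt{(E-C_0)/(E-C_1)}\in(0,1]$$
in the \emph{slow region} $\cA_0$. Their common boundary $\Gamma$, of length $\ell>0$, is the \emph{interface}. The rest of the boundary consists of reflecting \emph{walls}.

The following conventions hold throughout. The boundary consists of finitely many compact $C^3$ arcs or closed curves, which meet only at endpoints, called vertices. On each of them the curvature vanishes identically or nowhere. Two arcs that leave a vertex in the same direction have different signed curvatures there, and no cusp has a focusing side. Then collision times do not accumulate along a \emph{regular} orbit of the ordinary billiard in $\cA_i$, that is, one which avoids vertices and tangencies \cite[\S2.4]{CM}. Finally, almost every orbit of the ordinary billiard in $\cA_0$ is assumed to meet $\Gamma$.

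Let $q$ be the position and $\omega$ the direction angle. The flow preserves $dq\,d\omega/(2\pi A)$, and $\chi(r)$ denotes the mean of its nonnegative Lyapunov exponent for this measure. On an ergodic table it is the exponent of almost every orbit. Likewise, $\chi_1$ is the mean exponent of the ordinary unit speed billiard in $\cA_1$ for $dq\,d\omega/(2\pi A_1)$. In the units of \cite{CCCF}, where mass and energy equal $1$, the mean exponent is
\begin{equation}\label{units}
\chl(C)=\begin{cases}
\sqrt2\,\chi(r), & r=(1-C)^{1/2},\quad 0\le C<1\quad(\text{lens}=\cA_0),\\
\sqrt2\,\chi(r)/r, & r=(1-C)^{-1/2},\quad C<0\quad(\text{lens}=\cA_1).
\end{cases}
\end{equation}
We write $\chl(1)$ for the mean exponent of the ordinary billiard outside the lens, at speed $\sqrt2$.

A \emph{chord} is a segment with interior in one of the regions and endpoints on its boundary. Consider an endpoint in the interior of a focusing wall, where the radius of curvature is $R$ and the chord makes an angle $\theta$ with the normal. To it we attach the number $d=R\cos\theta$. To all other endpoints, including those on $\Gamma$, we attach $d=0$. A chord of length $\tau$ has \emph{reduced length} $t=\tau-d-d'$. Our hypotheses are these.
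\begin{itemize}
\item[(H1)] Seen from $\cA_1$, each arc of $\Gamma$ is flat or dispersing. Its curvature is denoted by $\kappa\ge0$.
\item[(H2)] Every chord has $t\geq0$. There is $c>0$ such that $t\ge c\tau$ for chords with an endpoint on $\Gamma$.
\item[(H3)] Regular orbits that leave a flat arc of $\Gamma$ into $\cA_1$, within some fixed angle of the normal, meet a curved wall after a uniformly bounded distance and before returning to $\Gamma$.
\end{itemize}
The inequality $t\ge 0$ is Wojtkowski's defocusing condition \cite{W2}. Condition (H2) is automatic if there are no focusing walls, and (H3) is automatic if $\Gamma$ has no flat arcs. All three hold for the following tables, each of which is or extends an example of \cite{CCCF}.
\begin{itemize}
\item[(a)] Disjoint slow convex lenses of positive curvature inside a polygon or torus.
\item[(b)] A rectangle cut in two by a circular arc joining opposite sides, with the convex part slow.
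\item[(c)] A half-stadium whose slow region is the full disc of its cap.
\item[(d)] A stadium with caps of radius $R$, cut perpendicularly to its straight sides at distance greater than $R/2$ from both centers.
\end{itemize}
To check (H2) in (c) and (d), note that the point at distance $d$ from a cap is the midpoint of a chord of the full circle. In (d) this point lies at most $R/2$ beyond the center along the axis, and so stays away from $\Gamma$.

Let $s$ be arclength, and let $\rho(s)$ be the minimum of $1$ and the distance from $s\in\Gamma$ to the vertices. A chord that leaves $s$ at angle $\theta$ to the normal has length at least a constant times $\rho(s)^2$ if it ends on another arc. If it ends on the same arc, its length is at least a constant times $\cos\theta$, since curvature is bounded. So under (H2), after decreasing $c$,
\begin{equation}\label{short}
t\ge c\,\rho(s)^2\cos\theta .
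\end{equation}

\subsection{Switching through a thin window}\label{window}
Let $F$ be the ordinary billiard map of $\cA_1$, in coordinates $(s,p)$, where $p=\sin\theta$ is the tangential velocity. It preserves $d\nu=ds\,dp$. The particle enters $\cA_0$ exactly when it arrives in the window
$$H_r=\{(s,p):s\in\Gamma,\ |p|<r\},\qquad \nu(H_r)=2\ell r.$$
It then moves at an angle $\varphi$ to the normal, where $u:=\sin\varphi=p/r$. Let $(s',u')=G(s,u)$ be the first return map to $\Gamma$ of the ordinary billiard in $\cA_0$. Define $G_r(s,ru)=(s',ru')$ on $H_r$, and let $G_r$ be the identity elsewhere. The lensed flow is a suspension of
$$T_r=G_r\circ F,$$
and $T_r$ preserves $\nu$. We write $\langle\cdot\rangle$ for the average over $H_r$. The average of a function of $(s,u)$ does not depend on $r$.

Suppose $T$ preserves a finite measure $\nu$ and $B$ is an $SL(2,\mathbb R)$-valued function with $\log\|B\|$ integrable. Put $B^n=(B\circ T^{n-1})\cdots(B\circ T)B$ and
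$$\Lambda(T,B)=\int\lim_{n\to\infty}\frac1n\log\|B^n\|\,d\nu=\inf_n\frac1n\int\log\|B^n\|\,d\nu .$$
The measure is not normalized. With this convention, the orbits that visit a set contribute to $\Lambda$ exactly the $\Lambda$ of the cocycle induced on that set. In the same way, the integral of the exponent of a suspension flow equals the $\Lambda$ of its base. Both facts follow from the ergodic theorem, because the exponent is divided, and the measure multiplied, by the mean return time.

\subsection{The differential as a product of shears}\label{shears}
Write
$$U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
L(k)=\begin{pmatrix}1&0\\k&1\end{pmatrix},\qquad
D_\theta=\begin{pmatrix}1/\cos\theta&0\\0&\cos\theta\end{pmatrix}.$$
Differentials are given up to an overall sign, and inequalities between matrices are entrywise.

Let $(y,w)$ be the components, transverse to the trajectory, of a variation of position and velocity. A flight of length $\tau$ at speed $v$ acts by $U(\tau/v)$. Consider a boundary point of curvature $\varkappa$, counted positive if dispersing. Differentiating the position and the tangential velocity along the boundary gives $y=\cos\theta\,\delta s$ and $\delta p=w\cos\theta\pm v\varkappa\cos\theta\,\delta s$, with the plus sign on arrival. Thus
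\begin{equation}\label{boundary}
\binom{\delta s}{\delta p}=L(v\varkappa\cos\theta)D_\theta\binom{y}{w}_{\!\rm in},\qquad
\binom{y}{w}_{\!\rm out}=D_\theta^{-1}L(v\varkappa\cos\theta)\binom{\delta s}{\delta p}.
\end{equation}
Reflection and refraction both preserve $(s,p)$, so \eqref{boundary} determines both. It is another form of the differential computed in \cite{CCCF}.

A reflection at unit speed acts by $L(2\varkappa/\cos\theta)$. At a focusing wall this is $L(-2/d)$, and
\begin{equation}\label{half}
U(d)\,L(-2/d)\,U(d)=-L(2/d).
\end{equation}
We therefore read $(y,w)$ at distance $d$ after each collision. A step of $F$ then has the matrix
$$B_0=L(k)U(t),\qquad k=2|\varkappa|/\cos\theta,$$
where $t$ is the reduced length of the chord and $k$ belongs to its far end. Under (H1) and (H2), which we assume in the rest of this section, $B_0\ge0$.

Similarly, a sojourn in $\cA_0$ run at unit speed gives a product $W_0$ of nonnegative shears. Primes refer to its exit point. Set
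$$S(s,u)=D_{\varphi'}W_0D_\varphi^{-1},\qquad
S_r=\begin{pmatrix}S_{11}&S_{12}/r\\ rS_{21}&S_{22}\end{pmatrix}.$$
At speed $r$ the shears become $U(t/r)$ and $L(rk)$, which turns $S$ into $S_r$. By \eqref{boundary},
\begin{equation}\label{dG}
dG_r=L(-r\kappa'\cos\varphi')\,S_r\,L(-r\kappa\cos\varphi)\quad\text{on }H_r .
\end{equation}
In particular $S_{12}=|\partial s'/\partial u|$ is the twist of $G$.

The function $\log\|S\|$ is integrable for $ds\,du$. Indeed, $\log\|W_0\|$ is at most the sum of $\log(1+t)+\log(1+k)$ over the sojourn, and the summand is integrable on the collision space of $\cA_0$. Moreover $S_{11}\ge\cos\varphi/\cos\varphi'$, and $S_{12}$ is at least the first reduced length of the sojourn. Hence $\log S_{12}$ is integrable by \eqref{short}.

The matrix $B_r(x)$ of a step of $T_r$ equals $B_0(x)$ unless $Fx\in H_r$. In that case
\begin{equation}\label{Br}
B_r=D_{\theta'}^{-1}L(j')\,S_r\,L(j)D_\theta\, U(t),\qquad j=\kappa(\cos\theta-r\cos\varphi).
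\end{equation}
Since $\cos\theta\ge\cos\varphi$,
\begin{equation}\label{j}
(1-r)\kappa\cos\theta\le j\le\kappa\cos\theta .
\end{equation}
So $B_r\geq0$, and the upper left entry of \eqref{Br} is at least $\cos\varphi$. Finally, in both regions $dq\,d\omega$ is the product of $ds\,dp$ with the element of time, whence
\begin{equation}\label{Lambda}
2\pi A\,\chi(r)=\Lambda(T_r,B_r),\qquad 2\pi A_1\chi_1=\Lambda(F,B_0).
\end{equation}

\section{Asymptotic study of Lyapunov exponents}\label{results}

\subsection{The jump and the terms that follow it}
We begin with the size of the jump. The proof is in Appendix \ref{ApA}.

\begin{theorem}\label{jump}
Assume \emph{(H1)} and \emph{(H2)}, and set $\chi(0):=(A_1/A)\chi_1$. Then $\chi(r)\to\chi(0)$ as $r\to0$, and $\chi$ is upper semicontinuous on $[0,1]$. Upper semicontinuity, and in particular $\limsup_{r\to0}\chi(r)\le(A_1/A)\chi_1$, holds without \emph{(H1)} and \emph{(H2)}.
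\end{theorem}

The next terms involve the orbit of $F$ that leaves $s\in\Gamma$ along the normal. If its steps are $L(k_n)U(t_n)$, $n\geq1$, define
$$\sigma(s)=\kappa(s)+\cfrac{1}{t_1+\cfrac1{k_1+\cfrac1{t_2+\cdots}}}\ .$$
This is the slope $dp/ds$ of the unstable direction of $F$ at $(s,0)$.

\begin{theorem}[Expansion of the mean exponent]\label{expansion}
Assume \emph{(H1)--(H3)}. Then $\chi_1>0$, the function $\sigma$ is defined for all but countably many $s$, and as $r\to0$,
$$\chi(r)=\frac{A_1}{A}\chi_1+\frac{\ell}{\pi A}\,r\left(\log\frac1r+K\right)+o(r),$$
where
$$K=\frac1{2\ell}\int_\Gamma\int_{-1}^1\log\left|\frac{\partial s'}{\partial u}\right|du\,ds+\frac1\ell\int_\Gamma\log\frac{\sigma(s)}2\,ds .$$
Both integrals converge absolutely.
\end{theorem}

The proof is in Appendix \ref{ApB}. The first integral depends only on the slow billiard and the second only on the fast one. Substitution in \eqref{units} gives both limits in terms of the potential.

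\begin{corollary}\label{inC}
Assume \emph{(H1)--(H3)}. If the lens is $\cA_0$, then as $C\uparrow1$,
$$\chl(C)=\frac{A_1}{A}\chl(1)+\frac{\sqrt2\,\ell}{\pi A}\sqrt{1-C}\left(\frac12\log\frac1{1-C}+K+o(1)\right).$$
If the lens is $\cA_1$, then as $C\to-\infty$,
$$\chl(C)=\frac{A_1}{A}\chi_1\sqrt{2|C|}+\frac{\sqrt2\,\ell}{\pi A}\left(\frac12\log|C|+K\right)+o(1).$$
\end{corollary}

For a stadium as in (d) cut into equal halves, both formulas apply, and the exponent exactly doubles at $C=1$.

The jump formula was proposed in \cite{CCCF} for any two ergodic billiards. We do not prove it in that generality. For instance, if the two speeds in example (b) are exchanged, the interface is focusing as seen from the fast side, and we obtain only the upper bound of Theorem \ref{jump}.

\subsection{Existence and position of the maximum}

\begin{corollary}\label{max}
Assume \emph{(H1)--(H3)}, that the lens is $\cA_0$, and that all walls are flat. Then $\chl$ attains its maximum over $[0,1)$ at an interior point. The maximum is strictly greater than the left limit at $C=1$.
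\end{corollary}
\begin{proof}
By Theorem \ref{jump}, $\chi$ attains a maximum on $[0,1]$. At $r=1$ the lens has no effect and variations grow linearly, so $\chi(1)=0$. By Theorem \ref{expansion}, $\chi(r)>\chi(0)>0$ for small $r>0$.
\end{proof}

For a small circular lens the whole graph can be described. By the \emph{lensed Sinai billiard} we mean the unit square with a central circular lens of radius $R<1/2$. Define
$$g(r)=\int_0^r\log\left(\sqrt{\frac{1-p^2}{r^2-p^2}}-1\right)dp .$$

\begin{theorem}\label{small}
For the lensed Sinai billiard with slow lens and $R\le(1-r)/4$,
$$\chi(r)=\chi(0)+2R\,g(r)+O\!\left(\frac{R^2}{1-r}\right),$$
with an absolute implied constant. The function $g$ is strictly concave, and its maximum is at a point $r_*\in(0.27,0.29)$. As $R\to0$, all points at which $\chl$ is maximal over $[0,1)$ converge to
$$C_*=1-r_*^2\in(0.91,0.93).$$
\end{theorem}

This explains, for small lenses, why the maximum lies so close to the total energy. The proof is in Appendix \ref{ApC}. It is independent of Theorem \ref{expansion} and gives a check on the constant $K$. For a disc, $S_{12}=2R/\cos\varphi$, so the first term of $K$ is $1+\log R$. Also $\sigma=1/R+O(1)$, so $K\to1-\log2$ as $R\to0$. This agrees with $g(r)=r(\log(1/r)+1-\log2)+O(r^2)$, which follows from \eqref{g} below.

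\subsection{Deep wells with integrable interior}
When the billiard inside a deep well is integrable, $\chi_1=0$ and there is no term of order $\sqrt{|C|}$. Two examples of \cite{CCCF} show that the exponent may then be bounded or unbounded. The first statement was predicted there and is proved in Appendix \ref{ApC}.

\begin{proposition}\label{well}
In the lensed Sinai billiard, the mean exponent over the orbits that are not trapped in the lens tends to $\chl(1)$ as $C\to-\infty$.
\end{proposition}

The second example is the one left open in \cite{CCCF}. The lens is a half-disc of radius $R$, attached along its diameter to a rectangle with sides $2R$ and $\ell_0$. Thus $A=2R\ell_0+\pi R^2/2$.

\begin{theorem}\label{loglaw}
For this table, as $C\to-\infty$,
$$\chl(C)=\frac{2\sqrt2\,R}{\pi A}\left(\log|C|+\log\frac{\pi\ell_0}{64R}+4+\frac{27\zeta(3)}{2\pi^2}\right)+o(1).$$
\end{theorem}

The proof is in Appendix \ref{ApD}. Since $\ell=2R$, the coefficient of $\log|C|$ is twice that in Corollary \ref{inC}. One half comes from refraction, as before. The other comes from the shear accumulated over the many reflections inside the well.

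\appendix
\section{Appendices}

\subsection{Semicontinuity of the exponent}\label{ApA}
The following lemma combines the usual subadditivity argument with a supermultiplicative lower bound in the manner of \cite{W1}.

\begin{lemma}\label{semi}
Let $(T_i,B_i)$ and $(T,B)$ be cocycles over the same finite measure space. Suppose the functions $\log\|B_i\|$ are uniformly integrable and $B_i^n\to B^n$ almost everywhere for each $n$. Then $\limsup\Lambda(T_i,B_i)\le\Lambda(T,B)$.

Suppose in addition that $B_i\ge0$, that the functions $\log(B_i)_{11}$ are uniformly integrable, and that $B=L(k)U(t)$ with $k,t\ge0$. Then $\Lambda(T_i,B_i)\to\Lambda(T,B)$.
\end{lemma}
\begin{proof}
Fix $n$. The function $\log\|B_i^n\|$ lies between $0$ and a Birkhoff sum of $\log\|B_i\|$. These functions are therefore uniformly integrable and converge in $L^1$. Hence $\limsup\Lambda(T_i,B_i)\le\frac1n\int\log\|B^n\|\,d\nu$, which gives the first claim.

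The upper left entry is supermultiplicative on nonnegative matrices, so
$$\Lambda(T_i,B_i)\ge\frac1n\int\log(B_i^n)_{11}\,d\nu .$$
The integrand lies between a Birkhoff sum of $\log(B_i)_{11}$ and $\log\|B_i^n\|$, so it also converges in $L^1$. Let $(y_n,w_n)$ be the first column of $B^n$. By Kingman's theorem, $\frac1n\log y_n$ converges almost everywhere and in $L^1$. It remains to show that the limit is the exponent $\lambda$ of $B$.

Since $1\le y_n\le\|B^n\|$, this is clear where $\lambda=0$. Where $\lambda>0$, the vector $(y_n,w_n)$ does not shrink, so by Oseledets' theorem it grows at rate $\lambda$. The function $t$ cannot vanish along the whole orbit, since then $B^n=L(k_1+\dots+k_n)$ would grow subexponentially. By recurrence there is $\epsilon>0$ with $t_{n+1}>\epsilon$ infinitely often. For these $n$ we have $y_{n+1}\geq y_n+\epsilon w_n$, so the limit is $\lambda$.
\end{proof}

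\begin{proof}[Proof of Theorem \ref{jump}]
By \eqref{Br}, there is an integrable function $f(s,u)\geq0$, independent of $r$, such that
$$\log\|B_r\|\le\log(1+|t|)+\log(1+|k|)+\Big[\mathbf 1_{H_r}\big(\log\tfrac1r+f(s,p/r)\big)\Big]\circ F .$$
As $dp=r\,du$, this family is uniformly integrable for $0<r\le1$. The bound does not depend on the signs of the shears, so it needs neither (H1) nor (H2).

For almost every $x$, the first $n$ collisions of its $F$-orbit have $p\ne0$, so $B_r^n(x)=B_0^n(x)$ for small $r$. If $r_1\in(0,1]$, then for almost every $x$ the first $n$ steps of $T_{r_1}$ avoid vertices, tangencies and the critical angle, so $B_r^n(x)$ is continuous at $r=r_1$. Upper semicontinuity follows from Lemma \ref{semi} and \eqref{Lambda}.

Under (H1) and (H2) we have $B_r\ge0$ and $\log(B_r)_{11}\ge(\mathbf 1_{H_r}\log\cos\varphi)\circ F$. The second part of the lemma then applies as $r\to0$.
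\end{proof}

\subsection{Proof of the expansion}\label{ApB}
We assume (H1)--(H3) and take $r<1/2$ so small that (H3) applies on $H_r$. Let $F_r$ be the first return map of $F$ to $H_r$. By \eqref{boundary}, its differential is
\begin{equation}\label{M}
M=L(\kappa'\cos\theta')D_{\theta'}\,W\,D_\theta^{-1}L(\kappa\cos\theta)\geq0,
\end{equation}
where $W$ is a product of nonnegative shears and primes now refer to the return point. Exchanging the two diagonal entries of a matrix reverses products, fixes $U(t)$ and $L(k)$, and inverts $D_\theta$. Hence the time reversed orbit segment has the matrix $M$ with $M_{11}$ and $M_{22}$ exchanged.

For a nonnegative $Q\in SL(2,\mathbb R)$, let
$$I(Q)=[\,Q_{21}/Q_{22},\ Q_{11}/Q_{12}\,]\subset[0,\infty].$$
This interval has length $1/(Q_{12}Q_{22})$. If $Q'\ge0$, the rows of $Q'Q$ are nonnegative combinations of those of $Q$, so $I(Q'Q)\subset I(Q)$.

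For $x=(s,p)$ with $s\in\Gamma$ and regular forward orbit, put
$$Y_n(x)=B_0^n(x)\,D_\theta^{-1}L(\kappa\cos\theta).$$
Then $(Y_n)_{12}\ge t_1+\dots+t_n$ and $(Y_n)_{22}\ge1+t_1(k_1+\dots+k_n)$, with $t_1>0$. The orbit has infinite length. So either $\sum t_n=\infty$, or it meets focusing walls infinitely often and $\sum k_n=\infty$. In both cases the intervals $I(Y_n(x))$ shrink to a point $\sigma(x)$. Computing the ratios of the entries of a row gives
$$\sigma(x)=\kappa\cos\theta+\frac{\cos^2\theta}{t_1+1/(k_1+1/(t_2+\cdots))},$$
so $\sigma(s,0)=\sigma(s)$. We also write $m(s,p)=\sigma(s,-p)$.

\begin{lemma}\label{bounds}
There is $c_0>0$, independent of $r$, such that almost everywhere on $H_r$,
$$M_{21}\ge c_0M_{22},\qquad M_{21}\ge c_0M_{11},\qquad M_{21}\ge c_0^2M_{12},\qquad c_0\le m\le\frac1{c_0\rho^2}.$$
\end{lemma}
\begin{proof}
If $s$ lies on a curved arc, let $n=0$. The left endpoint of $I(Y_0)$ is $\kappa\cos\theta$. Otherwise let $n$ index the first collision with a curved wall. The left endpoint of $I(Y_n)$ is then $\cos^2\theta/(t_1+\dots+t_n+1/k_n)$. By (H3), in both cases this endpoint is at least some $c_0>0$, and $M=Q'Y_n$ with $Q'\ge0$. This gives the first inequality and $\sigma\ge c_0$. Time reversal gives the second. The third follows from $M_{12}M_{21}\le M_{11}M_{22}$. Finally $\sigma\le\kappa+1/t_1$, and we use \eqref{short}, decreasing $c_0$ if necessary.
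\end{proof}

\begin{lemma}\label{normal}
For all but countably many $s\in\Gamma$, the forward orbit of $(s,0)$ is regular and never returns to $\Gamma$ with $p=0$. For such $s$, both $m(s,p)$ and $(M_{21}/M_{22})(s,p)$ tend to $\sigma(s)$ as $r\to0$, uniformly over the $|p|<r$ at which they are defined.
\end{lemma}
\begin{proof}
Suppose the first $n$ collisions of $(s_0,0)$ are regular. The same is then true for nearby $s$. The variation $\partial/\partial s$ is carried to the first column of $Y_n$, which has $y\ge1$ and $w\ge0$. By (H2), the far end of the next chord lies at a nonnegative distance past the point where $(y,w)$ is read, so $y\ge1$ there too. The chord thus moves sideways at nonzero speed at its far end as $s$ varies. If that end is a vertex, the chords for nearby $s\neq s_0$ miss it. If it is a point of tangency, they are not tangent near that point. Hence only countably many orbits first become singular at step $n+1$.

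The first inequality of Lemma \ref{bounds} holds, with the same proof, for a regular segment ending at any return to $\Gamma$. So $dp'/ds\ne0$ at each return, and the values of $s$ with $p'=0$ at a given step are isolated. This proves the first claim.

Fix such an $s$ and an integer $n\geq1$. For small $r$ and $|p|<r$, the orbits of $(s,\pm p)$ follow that of $(s,0)$ for $n$ collisions without returning to $H_r$. Therefore $M_{21}/M_{22}\in I(Y_n(s,p))$ and $m\in I(Y_n(s,-p))$. These intervals tend to $I(Y_n(s,0))$ as $r\to0$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
\emph{Reduction to the window.} Orbits of $F$ that never visit $H_r$ are also orbits of $T_r$, with the same matrices. They contribute equally to the two quantities in \eqref{Lambda}. The first return map of $T_r$ to $H_r$ is $G_r\circ F_r$, with differential $(dG_r\circ F_r)M$.

In a product of these differentials, absorb the two outer factors of \eqref{dG} into the neighboring copies of $M$. This replaces $\kappa\cos\theta$ by $j$ at both ends of \eqref{M}. By \eqref{j}, the resulting matrix lies between $(1-r)^2M$ and $M$. With $P=(S_r\circ F_r)M$, we conclude that
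\begin{equation}\label{diff}
2\pi A\chi(r)-2\pi A_1\chi_1=\Lambda(G_r\circ F_r,P)-\Lambda(F_r,M)+O(r^2).
\end{equation}
Note that $\log M_{21}$ is integrable on $H_r$. Indeed, $\log\|M\|$ is integrable, and $M_{21}\ge c_0M_{11}\ge c_0\cos\theta/\cos\theta'$.

\emph{The lensed cocycle.} Below, $S$ is evaluated at $F_rx$, which does not affect its averages. We have $P_{11}\ge S_{12}M_{21}/r$, and supermultiplicativity bounds $\Lambda(G_r\circ F_r,P)$ from below by the integral of $\log P_{11}$.

For an upper bound, conjugate $P$ by the constant matrix $\operatorname{diag}(1,r^{-1/2})$. The result is
$$\frac1r\begin{pmatrix}
S_{12}M_{21}+rS_{11}M_{11}& r^{1/2}S_{12}M_{22}+r^{3/2}S_{11}M_{12}\\
r^{1/2}S_{22}M_{21}+r^{3/2}S_{21}M_{11}& rS_{22}M_{22}+r^2S_{21}M_{12}
\end{pmatrix}.$$
By Lemma \ref{bounds}, its norm is at most
$$\frac{S_{12}M_{21}}r\left(1+c_1\sqrt r\,\frac{\|S\|}{S_{12}}\right)$$
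for a constant $c_1$. The function $\log(\|S\|/S_{12})$ of $(s,u)$ is integrable, so the logarithm of the last factor has average $o(1)$ by dominated convergence. Thus
\begin{equation}\label{lensed}
\frac{\Lambda(G_r\circ F_r,P)}{2\ell r}=\langle\log M_{21}\rangle+\log\frac1r+\langle\log S_{12}\rangle+o(1).
\end{equation}

\emph{The hard wall cocycle.} Let $x'=F_rx=F^Nx$. Since $Y_{N+n}(x)=Y_n(x')M(x)$,
$$\sigma(x)=\frac{M_{21}+M_{11}\sigma(x')}{M_{22}+M_{12}\sigma(x')}.$$
Applied to the reversed segment, this identity reads
$$m(x')=\frac{M_{21}+M_{22}m(x)}{M_{11}+M_{12}m(x)}.$$
So $M$ maps $(1,m(x))$ to $(M_{11}+M_{12}m(x))\,(1,m(x'))$. Under nonnegative matrices, a vector with positive entries grows like the norm. Since $\log m$ is integrable, it follows that
$$\Lambda(F_r,M)=\int_{H_r}\log(M_{11}+M_{12}m)\,d\nu.$$
This is strictly greater than $\int_{H_r}\log(\cos\theta/\cos\theta')\,d\nu=0$, so $\chi_1>0$. Next,
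$$M_{11}+M_{12}m=M_{21}\left(\frac1m+\frac{M_{22}}{M_{21}}\right)\frac{m}{m\circ F_r},$$
and the logarithm of the last factor has integral zero. The middle factor lies between $c_0\rho(s)^2$ and $2/c_0$ by Lemma \ref{bounds}, and tends to $2/\sigma(s)$ by Lemma \ref{normal}. As $\log\rho$ is integrable, so is $\log\sigma$, and dominated convergence in $(s,u)$ gives
\begin{equation}\label{hard}
\frac{\Lambda(F_r,M)}{2\ell r}=\langle\log M_{21}\rangle-\frac1\ell\int_\Gamma\log\frac{\sigma(s)}2\,ds+o(1).
\end{equation}

Insert \eqref{lensed} and \eqref{hard} into \eqref{diff}. The terms $\langle\log M_{21}\rangle$ cancel, and what remains is $2\ell r(\log(1/r)+K+o(1))$.
\end{proof}

\subsection{Circular lenses}\label{ApC}
Let the speed be $1$ outside the disc and $v$ inside. We use the return map to the outgoing states $(s,p)$ on the circle, a set of measure $4\pi R$. Read $(y,w)$ at the foot of the perpendicular from the center to the line of motion. Then $y=\delta h$ and $w=\delta\omega$, where $h=\pm Rp$ is the signed distance of this line from the center.

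An encounter with the disc preserves $h$ and adds a deflection to $\omega$. For a reflection the deflection is $\pi-2\arcsin(h/R)$. For a passage it is $2\arcsin(h/vR)-2\arcsin(h/R)$. The encounter therefore acts by $L(k)$, where
\begin{equation}\label{kick}
k=\frac{f_v(p)}R,\qquad f_v(p)=\frac{2\cdot\mathbf 1_{\{|p|<v\}}}{\sqrt{v^2-p^2}}-\frac2{\sqrt{1-p^2}} .
\end{equation}
The hard disc is the case $v=0$. The flight to the next encounter acts by $U(t)$, with $t=\tau+R\cos\theta+R\cos\theta'$. Here $\tau\ge1-2R$ is the length of the flight, including reflections at the sides of the square. The function $t$ is integrable and does not depend on $v$.

\begin{proof}[Proof of Theorem \ref{small}]
We apply the small scatterer approximation (compare \cite{Ch}) with $v=r$. From $r^2-p^2\le r^2(1-p^2)$ we get $|f_r|\ge2(1-r)$. Thus $|k|\ge8$ and $t\ge1/2$. The matrix $U(t)L(k)$ sends the slope $z=w/y$ to $1/(t+1/(k+z))$, so it preserves the cone $|z|\le4$. In this cone it multiplies $|y|$ by
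$$|1+t(k+z)|=t|k|\,\left|1+\frac{z+1/t}{k}\right|\ge1,\qquad\text{where }\left|\frac{z+1/t}k\right|\le\frac{3R}{1-r}\le\frac34 .$$
Consequently
$$2\pi\chi(r)=\int\log\frac tR\,d\nu+4\pi R\left(\int_0^1\log|f_r|\,dp+O\Big(\frac R{1-r}\Big)\right).$$
Subtracting the same formula for $r=0$ proves the first claim.

Write the integrand of $g$ as $\log(\sqrt{1-p^2}-\sqrt{r^2-p^2})-\frac12\log(r^2-p^2)$, and integrate the first term by parts. This gives
\begin{equation}\label{g}
g(r)=r\log\frac{\sqrt{1-r^2}}{2r}+r-J(r),\qquad J(r)=\int_0^{\pi/2}\frac{r^2\sin^2\psi\,d\psi}{\sqrt{1-r^2\sin^2\psi}} .
\end{equation}
The power series of $J$ has nonnegative coefficients, so
$$g'(r)=\log\frac{\sqrt{1-r^2}}{2r}-\frac{r^2}{1-r^2}-J'(r)$$
is strictly decreasing. The bounds $\frac{\pi r}2\le J'(r)\le\frac{\pi r}{2}(1-r^2)^{-3/2}$ give
$$g'(0.27)>0.57-0.08-0.48>0,\qquad g'(0.29)<0.51-0.09-0.45<0 .$$

It remains to exclude maxima near $r=1$. For all $r$ and $R\le1/4$ we have $\|U(t)L(k)\|\le3t(1+|k|)$, and $\int_0^1|f_r|\,dp=4\arccos r$. By Jensen's inequality,
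$$\chi(r)-\chi(0)\le2R\,\big(\log(R+4\arccos r)+O(1)\big).$$
For a small fixed $\eta>0$, this is negative when $R\le\eta$ and $r\ge1-\eta$. On $[0,1-\eta]$, the function $(\chi-\chi(0))/2R$ converges uniformly to $g$ as $R\to0$. Its maximum points therefore converge to $r_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{well}]
Now $v=\sqrt{1+|C|}\to\infty$. By \eqref{kick}, $k=-2/e$ with $e\geq R\cos\theta$ and $e=R\cos\theta+O(1/v)$ uniformly. By \eqref{half}, the cocycle is conjugate to $L(2/e')U(t-e-e')$. Since $t-e-e'=\tau+O(1/v)$, these matrices are nonnegative for large $v$. Their upper left entry is $1$, and the logarithms of their norms have a common integrable bound. They converge to the matrix $L(2/(R\cos\theta'))U(\tau)$ of the hard disc.

As observed in \cite{CCCF}, the exit state converges to the reflected state rotated by $\pi$ about the center. This rotation commutes with the hard disc map and preserves $\tau$ and $\theta$. So products of each fixed length converge almost everywhere to those of the hard disc, and Lemma \ref{semi} gives convergence of $\Lambda$. Each passage through the disc takes time at most $2R/v$. The orbits considered thus have total $dq\,d\omega$ measure $2\pi(1-\pi R^2)+O(1/v)$, and the result follows on dividing.
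\end{proof}

\subsection{The half-disc lens}\label{ApD}
We need a fact about circle rotations. The constant in it is the one found by Dahlqvist \cite{Dah}, and established by Boca and Zaharescu \cite{BZ}, for free paths in the periodic Lorentz gas. We derive it in the form used here.

\begin{lemma}\label{rotation}
Let $\alpha$ have a fixed bounded probability density on $(0,1)$. Choose a point, independently and uniformly, in an interval of length $\epsilon$ in $\mathbb R/\mathbb Z$. Let $N$ be its first return time to the interval under rotation by $\alpha$. Then
$$\lim_{\epsilon\to0}\mathbb E\log(\epsilon N)=\frac{27\zeta(3)}{2\pi^2}-3\log2 .$$
\end{lemma}
\begin{proof}
By Kac's lemma, $\mathbb E(\epsilon N)\le1$. If $\epsilon N\le\delta$, then $n\alpha$ is within $\epsilon$ of an integer for some $1\le n\le\delta/\epsilon$, an event of probability $O(\delta)$. So $\log(\epsilon N)$ is uniformly integrable, and it suffices to find the limit law.

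Consider the unimodular lattice $\{((n\alpha+i)/\epsilon,\ \epsilon n):n,i\in\mathbb Z\}$. Then $\epsilon N$ is the least positive height of a lattice point in the strip $(-\xi,1-\xi)\times\mathbb R$, where $\xi$ is uniform in $(0,1)$. This height is an almost everywhere continuous function of the lattice and $\xi$. For any absolutely continuous law of $\alpha$, the law of the lattice converges weakly to Haar probability as $\epsilon\to0$. This is the equidistribution of expanding horocycles \cite[\S5]{MS1}.

For almost every lattice, the lowest points of positive height in the strips over $(0,1)$ and $(-1,0)$ form a basis, and can be written as
$$\Big(a,\frac zb\Big),\quad\Big(-b,\frac{1-z}a\Big),\qquad 0<a,b,z<1,\quad a+b>1 .$$
The least height equals $z/b$, $(1-z)/a$ or their sum, with probabilities $1-a$, $1-b$ and $a+b-1$. This is the three gap theorem \cite{Sl,MS2}. Every such triple $(a,b,z)$ occurs exactly once, and in these coordinates Haar probability is $da\,db\,dz/(\zeta(2)ab)$.

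Integrating in $z$, we find that the limit is $-1+Z/\zeta(2)$, where
$$Z=\iint_{a,b<1<a+b}\frac{(2-1/b)\log a-(2-1/a)\log b}{a-b}\,da\,db .$$
By symmetry we may restrict to $b=xa$ with $0<x<1$ and double. Integration over $1/(1+x)<a<1$ gives
$$Z=\int_0^1\left(-\frac{4x\log x}{1-x^2}+\frac{\log^2(1+x)}x+\frac{2\log x\,\log(1+x)}{1-x}\right)dx .$$
These three classical integrals equal $\zeta(2)$, $\zeta(3)/4$ and $2\zeta(3)-3\zeta(2)\log2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loglaw}]
The half-disc is the fast region, and $\nu(H_r)=4Rr$. Unfold the reflections at the diameter, so that a fast sojourn becomes an orbit in the full disc. Its chords have a common signed distance $h$ from the center and half length $d=\sqrt{R^2-h^2}$. Read $(y,w)$ at their midpoints. By \eqref{half}, a sojourn with $N\ge1$ reflections at the circle acts by $L(k)$, where $k=2N/d\geq2/R$. Orbits that never leave the half-disc have exponent zero.

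A slow sojourn has length $2\ell_0/\cos\varphi$, and $|\varphi'|=|\varphi|$. By \eqref{boundary} it acts by $U(2\ell_0\cos^2\theta/(r\cos^3\varphi))$. Measure $s$ from the center. A crossing point of the diameter is at distance $|sp|\le Rr$ from the midpoint of its chord. From midpoint to midpoint, the slow sojourn therefore acts by $U(t)$ with
$$t=\frac{2\ell_0}{r\cos^3\varphi}\,\big(1+O(r^2)\big).$$
The matrix $U(t)L(k)$ maps nonnegative slopes into $[0,1/t]$. On a vector of slope $z=O(r)$, it multiplies $y$ by $1+t(k+z)=tk(1+O(r))$. Hence
\begin{equation}\label{halfdisc}
2\pi A\,\chi(r)=4Rr\,\big(\langle\log t\rangle+\langle\log(2/d)\rangle+\langle\log N\rangle+O(r)\big).
\end{equation}

On $H_r$ we have $h=s\cos\theta$ and $ds\,dp=dh\,d\theta$. For fixed $h$, the direction of the chord, taken modulo $\pi$, rotates by $\pm2\arccos(|h|/R)$ at each reflection. A chord leads out of the lens exactly when its direction lies in
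$$V_h=\{|\theta|<\min(\arcsin r,\ \arccos(|h|/R))\}.$$
So $N$ is the first return time of this rotation to $V_h$.

The values $|h|>R\sqrt{1-r^2}$ form a set of length $O(r^2)$. By Kac's lemma and Jensen's inequality, $0\le\int_{V_h}\log N\,d\theta\le|V_h|\log(\pi/|V_h|)$. These values thus contribute $O(r^2\log(1/r))$ to $\langle\log N\rangle$, and direct integration gives the same bound for $\langle\log (2/d)\rangle$. For all other $h$, the relative length of $V_h$ is $\epsilon=(2/\pi)\arcsin r$. When $h$ is uniform, $\alpha=(2/\pi)\arccos(|h|/R)$ has the bounded density $(\pi/2)\sin(\pi\alpha/2)$. Lemma \ref{rotation} applies, since omitting a set of $\alpha$ of vanishing measure is harmless by uniform integrability. We get
$$\langle\log N\rangle=\log\frac\pi{2r}+\frac{27\zeta(3)}{2\pi^2}-3\log2+o(1).$$
Finally, $-\frac12\int_0^1\log(1-x^2)\,dx=1-\log2$, so
$$\langle\log t\rangle=\log\frac{2\ell_0}r+3(1-\log2)+o(1),\qquad\langle\log(2/d)\rangle=1-\log R+o(1).$$
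Substituting in \eqref{halfdisc} and using \eqref{units} proves the theorem.
\end{proof}

\end{document}
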